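# Squarer Scales without projecta or master codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained construction in $L$ of the coherent squares and scales in Shelah and Stanley's *Squarer Scales* principle. It uses a Silver machine and nonincreasing sequences of ordinals. Both the coherence of the squares and their coherence with the scales follow from one computation.

We also show that the printed theorem needs a correction: at a singular limit of inaccessible cardinals, its domination clause contradicts the other clauses. Our system satisfies every clause at every other cardinal. At the exceptional cardinals it satisfies all the other clauses, and it dominates on every set on which domination is possible.

## 1. The theorem

Assume $V=L$ throughout. The letters $\kappa,\mu,\lambda$ denote uncountable cardinals.

For $\alpha>\omega$, let $S_\alpha$ be the set of $\nu<|\alpha|^+$ such that $\alpha<\omega\nu$ and $J_\nu\models$ "$\alpha$ is the largest cardinal". The bound only discards $\nu=\alpha^+$, as in [SS, (3.4)].

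For a limit cardinal $\kappa$, let $\mathcal S(\kappa)$ be the set of functions $g$, defined on a final segment of the uncountable cardinals below $\kappa$, with $\mu<g(\mu)<\mu^+$. Write $g<^*f$ if $g(\mu)<f(\mu)$ for all sufficiently large $\mu<\kappa$.

*Squarer Scales* [SS, (1.2)] asserts that there are sets $C_\nu$ and functions $f_\nu$ as follows. In [SS] they are written $C_{\omega\nu}$ and $\tilde f_{\omega\nu}$.

For every $\alpha>\omega$ and $\nu\in S_\alpha$:

- **(A1)** $C_\nu\subseteq\{\omega\tau:\tau\in S_\alpha\cap\nu\}$ is closed in $\omega\nu$, and is cofinal unless $\operatorname{cf}(\omega\nu)=\omega$.
- **(A2)** If $\omega\tau\in C_\nu$, then $C_\tau=C_\nu\cap\omega\tau$.
- **(A3)** $\operatorname{otp}C_\nu\le\alpha$. If $\alpha$ is a singular cardinal, the inequality is strict for all sufficiently large $\nu\in S_\alpha$.

For every limit cardinal $\kappa$ and every $\nu\in S_\kappa$ with $\operatorname{otp}C_\nu<\kappa$, we have $f_\nu\in\mathcal S(\kappa)$. For $\mu\in\operatorname{dom}f_\nu$, put $\Phi=\{f_\tau(\mu):\omega\tau\in C_\nu\}$. Then:

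- **(B1)** $f_\nu(\mu)=\omega\bar\nu$ for some $\bar\nu\in S_\mu$.
- **(B2)** If $\omega\tau\in C_\nu$, then $\mu\in\operatorname{dom}f_\tau$ and $f_\tau(\mu)\le f_\nu(\mu)$.
- **(B3)** If $\tau\in S_\kappa\cap\nu$ and $\operatorname{otp}C_\tau<\kappa$, then $f_\tau<^*f_\nu$.
- **(B4)** If $\sup C_\nu=\omega\nu$ and $(f_\tau(\mu):\omega\tau\in C_\nu)$ is not eventually constant, then $f_\nu(\mu)=\sup\Phi$.
- **(B5)** If $\kappa$ is singular and $g\in\mathcal S(\kappa)$, then $g<^*f_\tau$ for some $\tau\in S_\kappa$ with $\operatorname{otp}C_\tau<\kappa$.
- **(C1)** $\Phi$ is a final segment of $C_{\bar\nu}$. It may be empty if $C_{\bar\nu}$ is bounded in $\omega\bar\nu$.
- **(C2)** If $\mu$ is a limit cardinal, then $f_{\bar\nu}=f_\nu\restriction\mu$.
- **(C3)** $\Phi\in J_\beta$ whenever $J_\beta\models$ "$\omega\bar\nu$ is not a cardinal".

Let $\kappa$ be singular and let $Z$ be a set of cardinals below $\kappa$. Write **(B5)$_Z$** for (B5) at $\kappa$ with the inequality required only at members of $Z$. Call $Z$ *thin* if the inaccessibles $\theta<\kappa$ for which $Z\cap\theta$ is stationary in $\theta$ are bounded below $\kappa$. Unless $\kappa$ is a limit of inaccessibles, every $Z$ is thin.

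**Theorem** ($V=L$).

1. There is a system satisfying (A1)–(A3), (B1)–(B4), (C1)–(C3), and (B5)$_Z$ for every singular $\kappa$ and every thin $Z\subseteq\kappa$. In particular, it satisfies (B5) at every singular cardinal that is not a limit of inaccessibles. Moreover, $\Phi=C_{\bar\nu}$ always.
2. No system satisfying (B1), (B3) and (C2) satisfies (B5)$_Z$ for a set $Z$ that is not thin.

Theorem 1 of [SS] states that Squarer Scales holds in $L$. By the theorem above, this is true exactly when $L$ has only finitely many inaccessibles, and then our system witnesses it. So we depart from the printed statement only where it is false. Easton sets are always thin, and the introduction of [SS] identifies domination on Easton sets as what its application to coding requires.

### Previous work and what is new

Square sequences in $L$ are due to Jensen [J]. Scales obtained by collapsing hulls, and their coherence with squares, come from Beller–Jensen–Welch [BJW] and Donder–Jensen–Stanley [DJS]. The only argument for Squarer Scales that I know is [SS, §§1–6]. It rests on [DJS, §§1–3], and hence on projecta, master codes and extension of embeddings. Adolf and Ben-Neria [AB] construct related scales in mice, also by fine structure.

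For squares alone, simpler methods are known: Silver machines [D, Ch. IX] and the hyperfine structure of Friedman and Koepke [FK]. Section 2 adapts these, with proofs. The use of least parameters and truncated hulls in Section 3 also comes from the known proofs of square.

The new device is to index the system by *towers*, which are certain nonincreasing sequences of ordinals, and to pass to $S_\kappa$ only at the end. One operation on towers defines both the squares and the scales, and one lemma (Lemma 4) gives all the coherence properties. No square principle and no result of [SS] or [DJS] is assumed.

### Background facts

Part 1 uses only the following basic facts about the $J$-hierarchy; see [J, §§1–2] or [D, Ch. VI]. "Definable" allows parameters.

- **(J1)** $J_0=\emptyset$, unions are taken at limits, and $J_{\beta+1}$ is the closure of $J_\beta\cup\{J_\beta\}$ under finitely many basic rudimentary functions. The set $J_\beta$ is transitive and has height $\omega\beta$. Its subsets in $J_{\beta+1}$ are exactly its definable subsets. $J_\kappa$ consists of the sets of hereditary size less than $\kappa$.
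- **(J2)** For rudimentary $F,G$ there is a formula $\psi$ such that $F(U,\vec x)\in G(U,\vec x)\iff\psi^U(\vec x)$ for all transitive $U$ and all $\vec x\in U$. The same holds for equality. (The left side is a $\Sigma_0$ property of $U,\vec x$.)
- **(J3)** The sequence $(J_\gamma:\gamma<\beta)$ and the $\Sigma_0$ satisfaction relation of $J_\beta$ are definable over $J_\beta$.

Part 2 uses Jensen's theorem [J] that, in $L$, $\diamondsuit_\theta(Y)$ holds for every regular uncountable $\theta$ and every stationary $Y\subseteq\theta$.

## 2. The machine

A *$k$-ary symbol* is either a composition $F(u,v_1,\dots,v_k)$ of basic rudimentary functions, possibly a single variable, or a formula $\varphi(v_1,\dots,v_k)$. The arity is part of the symbol. Formulas are built from atomic ones by $\neg$, by $\wedge$, and by passing from a $(k+1)$-ary $\psi$ to the $k$-ary $\exists v_{k+1}\psi$. List the symbols recursively in order type $\omega$, with each formula after its subformulas.

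By recursion on $\beta$, an *expression of level $\beta$* is a tuple
$$a=(\beta,s,b_1,\dots,b_k),$$
where $s$ is a $k$-ary symbol and the $b_i$ are names of level less than $\beta$. There are two kinds of expression.

- If $s=F$, then $a$ is a *name*, with value $|a|=F(J_\beta,|b_1|,\dots,|b_k|)$.
- If $s=\varphi$, then $a$ is a *statement*. It is *true* if $\varphi^{J_\beta}(|b_1|,\dots,|b_k|)$ holds.

An expression is thus a finite object built from symbols and ordinals. We call these ordinals its *labels*. By (J1), $J_\beta$ is the set of values of names of level less than $\beta$.

Well-order the expressions lexicographically, by recursion on the level, and **identify each expression with its ordinal position**. No level has a last expression. The expressions of level less than $\mu$ are exactly the first $\mu$ expressions. The least name with value $J_\gamma$ has level $\gamma$.

The *machine* consists of the following countably many partial operations:

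1. $(\beta,s,b_1,\dots,b_k)\mapsto b_i$, for each $i$;
2. $(a,\vec b)\mapsto(\operatorname{level}(a),s,\vec b)$, for each symbol $s$, defined when the result is an expression;
3. $W$, which sends a true statement $(\beta,\exists v_{k+1}\psi,\vec b)$ to the least name $c$ such that $(\beta,\psi,\vec b,c)$ is a true statement.

Every uncountable cardinal is closed under these operations. Let $M_t$ be the ordinal $t$ with the operations restricted to arguments and values below $t$. Let $H_t(Y)$ be the closure of $Y\cap t$ in $M_t$. Put
$$G_\kappa=\{\delta>\kappa:\ \delta=H_\delta(\kappa\cup p)\text{ for some finite }p\subseteq\delta\}\subseteq\kappa^+ .$$

**Lemma 1.**

(a) If $X=H_t(X)$, then the increasing enumeration $\pi:\bar t\to X$ is an isomorphism of $M_{\bar t}$ onto the substructure $X$ of $M_t$.

(b) For each $t$ there is a finite $q\subseteq t$ such that $H_{t+1}(Y)\subseteq H_t(Y\cup q)\cup\{t\}$ for all $Y$.

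(c) For each $w\in J_{\kappa^+}$ there are $\delta\in G_\kappa$ and a finite $q\subseteq\delta$ such that, for every $\mu\le\kappa$, some $N\prec J_{\kappa^+}$ satisfies
$$\mu\cup\{w\}\subseteq N\quad\text{and}\quad N\cap\kappa^+\subseteq H_\delta(\mu\cup q).$$
In particular, $G_\kappa$ is unbounded in $\kappa^+$.

*Proof.* (a) Let $O$ be the set of levels of members of $X$. By operations 1 and 2, $X$ consists of the expressions below $t$ whose labels all lie in $O$. Relabelling by the increasing enumeration of $O$ preserves the order of expressions, and it maps an initial segment of them onto $X$. So $\pi$ is this relabelling, and it respects operations 1 and 2.

We show by induction on statements $a<\bar t$ that $a$ is true if and only if $\pi(a)$ is true.

An atomic statement compares the values of two names. By (J2), it is equivalent to a statement whose level is the larger of their two levels. That statement precedes $a$, and its construction commutes with relabelling, so the induction hypothesis applies. The connectives are immediate.

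If $a$ is existential, all its instances precede it. Hence a name $c$ witnesses $a$ if and only if $\pi(c)$ witnesses $\pi(a)$. If $\pi(a)$ is true, its least witness lies in $X$, by closure under $W$. This completes the induction and also shows that $\pi$ respects $W$.

(b) Put into $q$ the components $b_i$ of $t$, the name $W(t)$ if it is defined, and the first expression of the level of $t$ if that is below $t$. Then $H_t(Y\cup q)\cup\{t\}$ is closed in $M_{t+1}$. Note that using $t$ as one of the $b_i$ in operation 2 gives a value above $t$.

(c) Let $\theta=\kappa^+$, let $b<\theta$ be a name for $w$, and put $X_\mu=H_{\theta^+}(\mu\cup\{\theta,b\})$. Let $N$ be the set of values of names in $X_\mu\cap\theta$. The expression $\theta$ has level $\theta$, so operations 2 and 3 give $N\prec J_\theta$ by the Tarski–Vaught test.

An ordinal $\gamma<\theta$ is the level of a member of $X_\mu$ if and only if $J_\gamma\in N$. For the forward direction, use the name $(\gamma,u)$. Conversely, if $c\in X_\mu\cap\theta$ names $J_\gamma$, then $W(\theta,\exists v_2(v_2=v_1),c)$ has level $\gamma$.

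Thus an expression below $\theta$ lies in $X_\mu$ exactly when its labels lie in $N$. By elementarity, this holds exactly when its position lies in $N$. So $X_\mu\cap\theta=N\cap\theta$.

For $\mu=\kappa$ this set is an ordinal, so the collapse of $X_\kappa$ fixes every $X_\mu\cap\theta$ pointwise. By (a), we may take $\delta=\operatorname{otp}X_\kappa$ and let $q$ be the collapse of $\{\theta,b\}$. ∎

## 3. Towers

### Filtrations

Well-order the finite sets of ordinals by putting $q<p$ if $\max(p\mathbin\triangle q)\in p$. The *parameter* of $\delta\in G_\kappa$ is the least $p$ with $\delta=H_\delta(\kappa\cup p)$. Since $\kappa$ is closed under the operations, $p\not\subseteq\kappa$.

Consider terms built from the machine operations, variables $u_0,u_1,\dots$, and ordinal constants. List them as $(\tau_\zeta:\zeta\in\mathrm{On})$, ordered by the supremum of their constants, then by length, then lexicographically. Subterms come earlier in this list, and the first $\mu$ terms are those whose constants are below $\mu$. To evaluate $\tau_\zeta(p)$, substitute the $i$-th element of $p$ for $u_i$. The value may be undefined.

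For $\delta\in G_\kappa$ with parameter $p$, and for $\xi\le\delta$, put
$$A(\xi)=\xi\cup p\cup\{\tau_\zeta(p):\zeta<\xi\text{ and }\tau_\zeta(p)\text{ is defined in }M_\delta\}.$$
This is a continuous increasing chain. The set $A(0)$ is finite, and so is each $A(\xi+1)\setminus A(\xi)$. Also $A(\mu)=H_\delta(\mu\cup p)$ for $\mu\le\kappa$, so $A(\xi)=\delta$ for $\xi\ge\kappa$.

**Lemma 2.** Let $p\subseteq t\le\delta$ and $\mu\le\kappa$, and let $\pi:\bar\delta\to H_t(\mu\cup p)$ be the increasing enumeration. Then $\bar\delta\in G_\mu$, with parameter $\bar p=\pi^{-1}[p]$. Its filtration $\bar A$ satisfies $\pi[\bar A(\xi)]=A(\xi)$ whenever $\xi\le\mu$ and $A(\xi)\subseteq t$.

*Proof.* We have $\bar\delta>\mu$, and $\mu\cup\bar p$ generates $M_{\bar\delta}$ by Lemma 1(a). If $\mu\cup q$ also generated it for some $q<\bar p$, then
$$p\subseteq H_t(\mu\cup\pi[q])\subseteq H_\delta(\kappa\cup\pi[q])$$
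and $\pi[q]<p$. This contradicts the minimality of $p$.

If $A(\xi)\subseteq t$, then the first $\xi$ terms evaluate identically in $M_t$ and in $M_\delta$, since subterms come earlier. If also $\xi\le\mu$, then $\pi$ fixes their constants and fixes $\xi$ pointwise. ∎

**Lemma 3.** Let $\gamma<\delta$ be in $G_\kappa$, with parameters $q$ and $p$ respectively. There is a finite $F\subseteq\delta$ such that, whenever $F\subseteq t\le\delta$ and $F\cap\kappa\subseteq\mu\le\kappa$,
$$\operatorname{otp}H_\gamma(\mu\cup q)<\operatorname{otp}H_t(\mu\cup p).$$

*Proof.* Let $F$ consist of $p$ and the ordinals occurring in a computation of $q\cup\{\gamma\}$ from $\kappa\cup p$ in $M_\delta$. Then $H_\gamma(\mu\cup q)\cup\{\gamma\}\subseteq H_t(\mu\cup p)$. ∎

### The operation on towers

For $c,d\le\delta$, put
$$\sigma(c,d)=\sup\{\gamma+1:\gamma\in A(c)\cap d\}.$$
This function is monotone, is continuous in $c$, and satisfies $c\le\sigma(c,d)\le d$ when $c\le d$. Clearly
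$$\sigma(c,d)\le d'\le d\ \Longrightarrow\ \sigma(c,d')=\sigma(c,d).\tag{1}$$
When $\sigma(c,d)=d$, approximations to $c$ from below give approximations to $d$. Towers iterate this.

**Definition.** A *$\kappa$-tower* is a sequence $x=(c_0\ge c_1\ge c_2\ge\cdots)$ whose *top* $c_0$ belongs to $G_\kappa$ and which satisfies
$$\sigma(c_{j+1},c_j)=c_j\qquad(j<\omega).$$
Here $p$, $A$ and $\sigma$ are those of $\delta=c_0$. Let $T_\kappa$ be the set of $\kappa$-towers, ordered lexicographically.

A tower $x$ has an eventual value $h$. Put
$$E(x)=\{\xi<h:\sigma(\xi,h)=\xi\}.$$
Then $E(x)\subseteq\kappa$, and $E(x)\cup\{h\}$ is closed.

For $\xi\in E(x)\cup\{h\}$, downward recursion gives a unique sequence $(c^\xi_j)_{j<\omega}$ that is eventually $\xi$ and satisfies
$$c^\xi_j=\sigma(c^\xi_{j+1},c_j).$$
It is nonincreasing in $j$, and it is monotone and continuous in $\xi$. We have $c^h_j=c_j$ and $p\subseteq c^\xi_0$.

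For $\mu\le\kappa$, define
$$x[\xi,\mu]=\bigl(\operatorname{otp}(X\cap c^\xi_j)\bigr)_{j<\omega},\qquad\text{where }X=H_{c^\xi_0}(\mu\cup p).$$
The squares will come from $x|\xi:=x[\xi,\kappa]$, and the scales from $x^\mu:=x[h,\mu]$. Note that $x|h=x$ and that $x^\mu=(\operatorname{otp}(A(\mu)\cap c_j))_j$.

**Lemma 4.** The sequence $y=x[\xi,\mu]$ is a $\mu$-tower, and $E(y)=E(x)\cap\xi\cap\mu$. For $\lambda\le\mu$ and $\eta\in E(y)$,
$$y^\lambda=x[\xi,\lambda]\qquad\text{and}\qquad y[\eta,\lambda]=x[\eta,\lambda].$$

*Proof.* Write $d_j=c^\xi_j$. Let $\pi$ enumerate $X$, and put $\bar c=\operatorname{otp}(X\cap c)$, so that $y=(\bar d_j)_j$. By Lemma 2, $\bar d_0\in G_\mu$. Let $\bar p,\bar A,\bar\sigma$ belong to it. We claim that
$$\overline{\sigma(c,d)}=\bar\sigma(\bar c,\bar d)\qquad(c\le d_1,\ d\le d_0).\tag{2}$$

If $c\le\mu$, then $\bar c=c$ and $A(c)\subseteq A(d_1)\subseteq d_0$. By Lemma 2, $\pi$ maps $\bar A(c)\cap\bar d$ onto $A(c)\cap d$, which gives (2). If $c>\mu$, then $X\subseteq A(c)$ and $\bar c\ge\mu$, so both sides equal $\bar d$.

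Now let $\eta\in(E(x)\cap\xi)\cup\{\xi\}$. Since $c^\eta_j\le d_j\le c_j$, (1) gives $c^\eta_j=\sigma(c^\eta_{j+1},d_j)$. By (2),
$$\overline{c^\eta_j}=\bar\sigma\bigl(\overline{c^\eta_{j+1}},\bar d_j\bigr).\tag{3}$$
For $\eta=\xi$, this says that $y$ is a tower. Its eventual value is $\bar\xi$.

All members of $E(y)$ lie below $\min(\bar\xi,\mu)=\min(\xi,\mu)$. For any $\eta<\min(\xi,\mu)$ we have $\sigma(\eta,h)\le\sigma(\xi,h)=\xi$. So (1) and (2) give $\bar\sigma(\eta,\bar\xi)=\overline{\sigma(\eta,h)}$. As $\eta<\mu$, this equals $\eta$ exactly when $\sigma(\eta,h)=\eta$. This proves the formula for $E(y)$.

Finally, let $\eta\in E(y)\cup\{\xi\}$. By (3), $(\overline{c^\eta_j})_j$ is the sequence that $y$ associates with $\bar\eta$. For $s=c^\eta_0$, the isomorphism $\pi$ maps $H_{\bar s}(\lambda\cup\bar p)$ onto $H_s(\lambda\cup p)$. Hence $y[\bar\eta,\lambda]=x[\eta,\lambda]$, which gives both identities. ∎

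In particular, for $\eta<\xi$ in $E(x)$ and $\lambda\le\mu$,
$$(x|\xi)|\eta=x|\eta,\qquad (x^\mu)^\lambda=x^\lambda,\tag{4}$$
and for $\xi\in E(x)\cap\mu$,
$$(x|\xi)^\mu=x^\mu|\xi.\tag{5}$$

We say that an element of a well-order has *uncountable cofinality* if its set of predecessors has no countable cofinal subset.

**Lemma 5.**

(a) $T_\kappa$ is well-ordered in type $\kappa^+$.

(b) The map $\xi\mapsto x|\xi$ is strictly increasing and continuous on $E(x)\cup\{h\}$.

(c) If $x$ has uncountable cofinality in $T_\kappa$, then $h$ is a limit point of $E(x)$.

(d) If $\kappa$ is a limit cardinal and $y<x$ in $T_\kappa$, then $y^\mu<x^\mu$ for all sufficiently large $\mu<\kappa$.

*Proof.* (a) In a nonempty set of towers, minimize the entries one after another. The resulting sequence is constant from some index $n$ on. A member of the set that agrees with it through index $n$ must equal it, and is the least member. Each $\delta\in G_\kappa$ is the top of at most $\kappa$ towers, the greatest being $(\delta,\delta,\dots)$. So the order type is $\kappa^+$.

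(b) For $\xi\in E(x)$, the tower $x|\xi$ is entrywise at most $x$ and has eventual value $\xi<h$. So $x|\xi<x$. By (4), the map is strictly increasing, and it suffices to check continuity at $h$.

Suppose that $h$ is a limit point of $E(x)$. Let $y=(d_i)_i<x$ first differ from $x$ at index $j$.

If $j=0$, Lemma 3 with $t=c_0^\xi$ and $\mu=\kappa$ shows that the top of $x|\xi$ exceeds $d_0$ for large $\xi\in E(x)$.

If $j>0$, choose $\xi\in E(x)$ with $c^\xi_j>d_j$. Since $y$ is a tower,
$$c^\xi_{j-1}\ge\sigma(d_j,c_{j-1})=c_{j-1}.$$
Hence $c^\xi_i=c_i$ for all $i<j$. The hull defining $x|\xi$ is then all of $c_0$, so $x|\xi=(c^\xi_i)_i>y$.

(c) Let $Q_j$ be the set of towers below $x$ that first differ from it at index $j$. These sets are consecutive intervals. So there is a last nonempty $Q_j$, and it has no countable cofinal subset. We first show that $\operatorname{cf}c_j>\omega$.

If $j>0$, then $(c_0,\dots,c_{j-1},\gamma,\gamma,\dots)$ is a tower for all $\gamma$ in a nonempty final segment of $c_j$. These towers are cofinal in $Q_j$, so $\operatorname{cf}c_j>\omega$.

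If $j=0$, then $G_\kappa\cap c_0$ has no countable cofinal subset. If $c_0=t+1$, Lemma 1(b) would give $t=\kappa$ or $t\in G_\kappa$, which is impossible. If $c_0=\sup_n t_n$ with $p\subseteq t_n<c_0$, then the ordinals $\operatorname{otp}H_{t_n}(\kappa\cup p)$ would be cofinal in $G_\kappa\cap c_0$, by Lemmas 2 and 3. So again $\operatorname{cf}c_0>\omega$.

For $i>j$ the set $Q_i$ is empty. Therefore
$$\sigma(\gamma,c_{i-1})<c_{i-1}=\sigma(c_i,c_{i-1})\qquad(\gamma<c_i),$$
since otherwise $(c_0,\dots,c_{i-1},\gamma,\gamma,\dots)\in Q_i$. The chain $A$ starts with a finite set, grows by finite steps, and is continuous. So $\operatorname{cf}c_{i-1}>\omega$ implies $\operatorname{cf}c_i>\omega$.

It follows that $\operatorname{cf}h>\omega$ and that $\gamma\mapsto\sigma(\gamma,h)$ maps $h$ into $h$. This map is monotone, continuous and at least the identity, so its fixed points are unbounded in $h$.

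(d) If the tops differ, use Lemma 3 with $t=c_0$. Otherwise, let $d_j<c_j$ be the first difference, and take $\mu$ large enough that $d_j\in A(\mu)$. ∎

## 4. The squares and scales

Put $\ell(x)=\sup E(x)\le\kappa$. The principle requires a scale function whenever the square set has order type less than $\kappa$. We arrange that this happens exactly when $\ell(x)<\kappa$, by replacing each tower with a block of points.

A *$\kappa$-point* is a pair $z=(x,i)$ with $x\in T_\kappa$, where $i\le\ell(x)$ if $\ell(x)<\kappa$, and $i=0$ otherwise. The lexicographically ordered set $P_\kappa$ of points has type $\kappa^+$. Each block has a last point. The top of $z$ is the top of $x$, and $\ell(z)=\ell(x)$. Define
$$D(z)=\{(x|\xi,k)\in P_\kappa:\xi\in E(x)\}\cup\{(x,k):k<i\},$$
and put $z^\mu=(x^\mu,i)$ for $\ell(z)<\mu<\kappa$.

**Lemma 6.**

(a) $D(z)$ is closed below $z$, and is cofinal if $z$ has uncountable cofinality. If $y\in D(z)$, then $D(y)=\{y'\in D(z):y'<y\}$, $\ell(y)\le\ell(z)$ and $\ell(y)<\kappa$.

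(b) $\operatorname{otp}D(z)\le\kappa$, with equality if and only if $\ell(z)=\kappa$.

(c) If $\ell(z)<\mu<\kappa$, then $z^\mu\in P_\mu$ and $\ell(z^\mu)=\ell(z)$. The map $y\mapsto y^\mu$ is an order isomorphism of $D(z)$ onto $D(z^\mu)$.

*Proof.* (a) This follows from Lemma 5(b,c), equation (4), and $E(x|\xi)=E(x)\cap\xi$.

(b) If $\ell(z)<\kappa$, then $|D(z)|\le|\ell(z)|+\aleph_0<\kappa$. By (a), every proper initial segment of any $D(z)$ therefore has size less than $\kappa$. If $\ell(z)=\kappa$, the lengths of the blocks in $D(z)$ are unbounded in $\kappa$.

(c) Lemma 4 gives $E(x^\mu)=E(x)$, and likewise for each $x|\xi$. So corresponding blocks have equal lengths. Now apply (5) and Lemma 5(b). ∎

We now pass to the sets $S_\alpha$. Each $S_\alpha$ is closed in $|\alpha|^+$, and is unbounded if $\alpha$ is a cardinal. If $\nu\in S_\alpha$ and $\operatorname{cf}(\omega\nu)>\omega$, then $S_\alpha\cap\nu$ is cofinal in $\nu$. Both unboundedness statements follow by closing under the map that sends $\gamma\ge\alpha$ to the least $\beta$ such that $J_\beta$ contains a surjection from $\alpha$ onto $\omega\gamma$.

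Let $e_\kappa:P_\kappa\to S_\kappa$ be the order isomorphism, which is continuous. For $\nu=e_\kappa(z)$, define
$$C_\nu=\{\omega\cdot e_\kappa(y):y\in D(z)\},\qquad f_\nu(\mu)=\omega\cdot e_\mu(z^\mu)\quad(\ell(z)<\mu<\kappa).$$
If $\alpha$ is uncountable but not a cardinal, define $C_\nu$ in the same way, using the isomorphism of an initial segment of $P_{|\alpha|}$ onto $S_\alpha$. If $\alpha$ is countable, put $C_\nu=\emptyset$.

Lemma 6(a,b) gives **(A1)**, **(A2)** and the first part of **(A3)**. For limit $\kappa$, it also gives $f_\nu\in\mathcal S(\kappa)$ whenever $\operatorname{otp}C_\nu<\kappa$. Clause **(B1)** holds by definition.

By Lemma 6(a,c), $\operatorname{dom}f_\nu\subseteq\operatorname{dom}f_\tau$ for $\omega\tau\in C_\nu$, and $\omega\tau\mapsto f_\tau(\mu)$ is an order isomorphism of $C_\nu$ onto $C_{\bar\nu}$. This proves **(B2)** and **(C1)**, with $\Phi=C_{\bar\nu}$.

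If $\sup C_\nu=\omega\nu$, then $C_{\bar\nu}$ is nonempty and has no last element. Being closed, it is cofinal in $\omega\bar\nu$. This proves **(B4)**.

Lemma 5(d) gives **(B3)** for points in different blocks, and within a block (B3) is immediate. Clause **(C2)** follows from (4) and $\ell(z^\mu)=\ell(z)<\mu$. It holds for successor $\mu$ as well.

**The rest of (A3).** Let $\kappa$ be singular. Take $\delta_0$ and $q$ from Lemma 1(c), for any $w$. Let $x$ be a tower with top at least $\delta_0$. Choose $\mu$ with $\operatorname{cf}\kappa\le\mu<\kappa$ and $q\subseteq A(\mu)$. Then $A(\mu)$ includes $N\cap\kappa$ for some $N\prec J_{\kappa^+}$ with $\mu\subseteq N$. So $A(\mu)\cap\kappa$ is cofinal in $\kappa$.

If $\ell(x)=\kappa$, then $h\ge\kappa$, and any $\xi\in E(x)\setminus\mu$ satisfies $\xi=\sigma(\xi,h)\ge\kappa$. This is impossible. So $\ell(x)<\kappa$, and Lemma 6(b) applies.

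**(B5)$_Z$ for thin $Z$.** Let $\kappa$ be singular and $g\in\mathcal S(\kappa)$. For $\mu\in\operatorname{dom}g$, let $g'(\mu)<\mu^+$ be the top of some $y\in P_\mu$ with $\omega\cdot e_\mu(y)>g(\mu)$. Apply Lemma 1(c) to $w=(g',Z)$ to obtain $\delta$ and $q$, and let $z$ be a point with top $\delta$. We have just shown that $\ell(z)<\kappa$.

Let $\mu\in Z\cap\operatorname{dom}g$ be so large that $\ell(z)<\mu$, that $q\subseteq A(\mu)$, and that $Z$ is nonstationary in every inaccessible between $\mu$ and $\kappa$. Take $N\prec J_{\kappa^+}$ with
$$\mu\cup\{g',Z\}\subseteq N\quad\text{and}\quad N\cap\kappa^+\subseteq A(\mu).$$

We claim that $\mu\in N$. Otherwise, let $\theta\le\kappa$ be the least ordinal of $N$ above $\mu$, so that $N\cap\theta=\mu$. If $\operatorname{cf}\theta<\theta$, then $\operatorname{cf}\theta<\mu$, and $N\cap\theta$ would be cofinal in $\theta$. So $\theta$ is regular, and $\theta<\kappa$. It is not a successor cardinal, since its predecessor would lie in $N\cap[\mu,\theta)$.

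Thus $\theta$ is inaccessible, and $N$ contains a club of $\theta$ disjoint from $Z$. This club is unbounded in $N\cap\theta=\mu$, so it contains $\mu$. That contradicts $\mu\in Z$ and proves the claim.

Hence $g'(\mu)\in N$. Since $\mu+1\subseteq N$, it follows that $g'(\mu)+1\subseteq N\cap\kappa^+\subseteq A(\mu)$. The top of $z^\mu$ is $\operatorname{otp}A(\mu)$, which therefore exceeds $g'(\mu)$. So $f_{e_\kappa(z)}(\mu)>g(\mu)$.

## 5. The definability clause (C3)

Fix $\mu$ and write $e=e_\mu$. For $\nu\in S_\mu$, let $\beta(\nu)$ be the least $\beta\ge\nu$ such that a surjection from $\mu$ onto $\omega\nu$ is definable over $J_\beta$.

In $J_\nu$ every ordinal has size at most $\mu$. So if $J_{\beta'}\models$ "$\omega\nu$ is not a cardinal", then $\beta(\nu)<\beta'$. In particular,
$$\tau<\nu\text{ in }S_\mu\ \Longrightarrow\ \beta(\tau)<\nu.\tag{6}$$
Since $\Phi=C_{\bar\nu}$, it suffices to show that each $C_\nu$, for $\nu\in S_\mu$, is definable over $J_{\beta(\nu)}$.

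**Step 1. The top of $e^{-1}(\nu)$, viewed as an expression, has level at most $\beta=\beta(\nu)$.**

Let $k:\mu\to\omega\nu$ be a surjection definable over $J_\beta$. By (J3), there are a formula $\varphi$ and a name $b$ of level less than $\beta$ such that $\varphi^{J_\beta}(|b|,\xi,y)$ expresses "$y=J_{k(\xi)}$". Choose an expression $a$ of level $\beta$ whose symbol comes after $\exists v_3\varphi$, and put
$$X=H_{a+1}(\mu\cup\{a,b\}).$$

For each $\gamma<\nu$ there is a name $c<\mu$ with $k(|c|)=\gamma$. Then $W(\beta,\exists v_3\varphi,b,c)$ belongs to $X$ and has level $\gamma$. So every $\gamma<\nu$ is the level of a member of $X$.

The collapse of $X$ is the relabelling described in the proof of Lemma 1(a). Hence the collapse $\bar a$ of $a$ has level in $[\nu,\beta(\nu)]$. So does $\delta_\nu:=\bar a+1=\operatorname{otp}X$, which belongs to $G_\mu$.

By (6), the map sending $\nu$ to the first point with top $\delta_\nu$ is strictly increasing. It is therefore pointwise at least the order isomorphism $e^{-1}$. This proves Step 1.

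**Step 2. For $z=e^{-1}(\nu)$, the ordered set $\{y:y<z\}$ and its subset $D(z)$ are definable over $J_\beta$.**

We first fix a coding. Let $\delta$ be the top of $z$. Represent each ordinal up to $\delta$ by its expression, replacing the label $\beta$ by a fixed marker. Represent a point $(x,i)$ by $i$ together with the entries of $x$ up to the first occurrence of its eventual value. By Step 1, all these codes belong to $J_\beta$. By Step 1 and (6), the codes of points below $z$ belong to $J_\nu$ and contain no marker.

The ordered structure $M_{\delta+1}$ is definable over $J_\beta$. The order and operations 1 and 2 are given by finite recursions on expressions. Values of names of level less than $\beta$ are given by finite computations from the $J_\gamma$ with $\gamma<\beta$. So (J3) defines these values, and also truth at levels below $\beta$. At level $\beta$, only finitely many formulas occur in expressions up to $\delta$, so truth for those statements is definable too. This defines $W$.

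The identification of ordinals below $\mu$ with expressions, and the list $(\tau_\zeta:\zeta<\mu)$, are definable over $J_\mu\in J_\beta$. Hence the relation
$$\text{“}\tau_\zeta(q)=\gamma\text{ in }M_t\text{”}\qquad(\zeta<\mu,\ t\le\delta,\ q\text{ finite})$$
is definable over $J_\beta$, since it asserts the existence of a finite computation.

For tops up to $\delta$, the definitions of $G_\mu$, parameters, $A$, $\sigma$, towers, $E$, $c^\xi_j$, $\ell$ and points are first-order in this relation and the order, using quantifiers over finite sequences.

The same is true of the relation $x'=x|\xi$, because the collapse has an explicit description. Let $x'=(d_j)_j$ have parameter $p'$, and put $t=c_0^\xi$. By Lemma 2, $x'=x|\xi$ holds exactly when
$$\tau_\zeta(p')^{M_{d_0}}\longmapsto\tau_\zeta(p)^{M_t}\qquad(\zeta<\mu)$$
defines an order isomorphism $\pi$ of $d_0$ onto $H_t(\mu\cup p)$ with $d_j=\pi^{-1}[c^\xi_j]$ for all $j$. This proves Step 2.

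**Step 3. The map $e\restriction\{y:y<z\}$ is definable over $J_\beta$.**

We use induction on $z$. For $y<z$, the restriction of $e$ below $y$ belongs to $J_{\beta(e(y))+1}$, which is included in $J_\nu$ by (6). Adding the pair $(y,e(y))$ keeps it in $J_\nu$.

Thus $e\restriction\{y:y<z\}$ is the union of all order isomorphisms in $J_\beta$ from an initial segment of $\{y:y<z\}$ onto an initial segment of $S_\mu\cap\nu$. Both orders are definable over $J_\beta$, by Step 2 and (J3). This proves Step 3.

By Steps 2 and 3, $C_\nu=\{J_{e(y)}\cap\mathrm{On}:y\in D(z)\}$ is definable over $J_{\beta(\nu)}$. This proves (C3) and completes the proof of part 1. ∎

## 6. The restriction to thin sets is necessary

Clauses (B3) and (C2) imply that $f_\nu\restriction\mu$ determines $f_\nu(\mu)$ at limit cardinals $\mu$. A diamond sequence can therefore predict this value.

*Proof of part 2.* Consider any system satisfying (B1), (B3) and (C2), and suppose that $Z\subseteq\kappa$ is not thin. Choose an increasing sequence $(\theta_i:i<\operatorname{cf}\kappa)$ of inaccessibles above $\operatorname{cf}\kappa$, cofinal in $\kappa$, such that $Z$ is stationary in each $\theta_i$.

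Let $Z_i$ be the set of limit cardinals in $Z$ strictly between $\sup_{j<i}\theta_j$ and $\theta_i$. These sets are disjoint, and $Z_i$ is stationary in $\theta_i$. By $\diamondsuit_{\theta_i}(Z_i)$, choose $R_\mu\subseteq\mu\times\mu$ for $\mu\in Z_i$ so that every $R\subseteq\theta_i\times\theta_i$ satisfies $R\cap(\mu\times\mu)=R_\mu$ for stationarily many $\mu\in Z_i$.

For $\mu\in\bigcup_iZ_i$, (B3) shows that at most one $\bar\nu\in S_\mu$ has $f_{\bar\nu}=R_\mu$. If there is one, put $g(\mu)=\omega\bar\nu$. At all other uncountable cardinals $\mu<\kappa$, put $g(\mu)=\mu+1$. Then $g\in\mathcal S(\kappa)$.

Let $\nu\in S_\kappa$ be such that $f_\nu$ is defined. Apply the guessing property to each $f_\nu\restriction\theta_i$. This gives unboundedly many $\mu\in\bigcup_iZ_i$ in the domain of $f_\nu$ with
$$R_\mu=f_\nu\cap(\mu\times\mu)=f_\nu\restriction\mu .$$
At each such $\mu$, (B1) and (C2) give $f_\nu(\mu)=g(\mu)$. So no $f_\nu$ eventually dominates $g$ on $Z$. ∎

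The failure of (B5) at singular limits of inaccessibles persists if (C2) is required only when $f_{\bar\nu}$ happens to be defined. In that case, take $Z$ to be the set of singular cardinals below $\kappa$, and also raise $g(\mu)$ above the threshold in (A3).

**Two remarks on [SS].** Neither is used above.

1. The conflict arises in [SS, (5.4)(c)]. To obtain (B5), that paper collapses the hull of $\mu+1$. When $\mu$ is not in the hull of $\mu$, the collapsed structure acquires $\mu$ as a new parameter, as noted in [SS, (5.1)]. The hulls defining $f_{\bar\nu}$ then no longer correspond to those defining $f_\nu\restriction\mu$.

2. Lemma 3.1 of [SS] asserts that, once $\kappa$ is singular in the collapsing structure, the $\Sigma_1$ hull of some $\mu<\kappa$ is cofinal in it. This fails for $J_\nu$ when $\nu$ is the least admissible ordinal above $\kappa=\aleph_\omega$. The domain of the Skolem function on $\omega\times\mu$ belongs to $J_\kappa$, so admissibility bounds its range. Towers need no such assertion: they allow $c_1=\kappa$ and continue with a smaller $c_2$.
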